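# TAIL PROBABILITIES, POWER AND EFFICIENCY OF DATA-DRIVEN SOBOLEV TESTS ON COMPACT RIEMANNIAN MANIFOLDS

Claude

*Autonomous unpublished manuscript*

*The null tail of Jupp's data-driven Sobolev statistic is determined, on the logarithmic scale, over its whole range. It has a phase transition at the order $\sqrt{n\log n}$, governed by a rate function that depends only on the dimension of the manifold. The exact rate of convergence of the selection rule, the detection boundary for arbitrary alternatives and the exact range of full efficiency are also obtained.*

## 1. Introduction.

Giné's [12] Sobolev tests of uniformity on a compact Riemannian manifold require a choice of weights. Jupp [16] let the data choose, by maximizing a penalized score statistic $S_k$ over all orders $k$. He proved that, under uniformity, the selected order $\hat k$ tends to 1 and $S_{\hat k}$ is asymptotically chi-squared, and that the test is consistent against every fixed alternative. This paper gives sharp forms of these three theorems. Its main result is a single formula for the null tail:

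$$-\log P(S_{\hat k}>y_n)\sim\sqrt{n\log n}\;I\Big(\frac{y_n}{\sqrt{n\log n}}\Big)\qquad\text{for every sequence }y_n\to\infty .$$

The function $I$ solves a variational problem in Euclidean space. It behaves like $u/2$ near 0 and like $\log u$ near infinity.

Jupp's test descends from those of Ledwina [18] on the interval and Bogdan, Bogdan and Futschik [4] on the circle. On the interval, with a deterministic bound on the order, Inglot and Ledwina [14] showed that data-driven tests are as efficient as the Neyman–Pearson test, in the intermediate sense of Kallenberg [17], for a large class of converging alternatives. For Jupp's test on spheres, Reverbel [22] showed that $\hat k\to1$ under contiguous alternatives, so that some of these go undetected. Here the order is unbounded, the manifold is arbitrary and the alternatives need not be smooth. The phase transition is caused by clustering of the observations. Related effects are the Bahadur inefficiency of Pearson's test with many cells (Quine and Robinson [21]) and localization in random geometric graphs (Chatterjee and Harel [6]).

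Section 2 describes the tests and develops the tools. The three sharpened theorems are in Section 3, and efficiency is treated in Section 4. Section 5 considers the sphere.

## 2. Data-driven Sobolev tests.

### 2.1. *Score statistics.*

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $m$ and with distance $d$. Scale the metric so that the volume measure $\mu$ has mass 1. Let $\lambda_1<\lambda_2<\cdots$ be the nonzero eigenvalues of the Laplacian, with eigenspaces $E_k\subset L^2(\mu)$ of dimensions $d_k$. Put $V_k=E_1\oplus\cdots\oplus E_k$ and $\nu_k=\dim V_k$. Define $\mathbf t_{(k)}(x)\in V_k$ by $\langle\mathbf t_{(k)}(x),f\rangle=f(x)$ for $f\in V_k$. For a random sample $x_1,\dots,x_n$, put

$$Z_k=n^{-1/2}\sum_{i=1}^n\mathbf t_{(k)}(x_i),\qquad S_k=\|Z_k\|^2,\qquad b_k=\max_x\|\mathbf t_{(k)}(x)\|.$$

For $j<k$, $Z_j$ is the projection of $Z_k$ on $V_j$, so $S_k$ is nondecreasing in $k$.

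Probabilities under uniformity and under sampling from $Q$ are written $P$ and $P_Q$. Put $\Delta_k=\|\mathbb E_QZ_k\|^2$, and let $D(Q)$ be the Kullback–Leibler divergence of $Q$ from $\mu$. For every $Q$,

$$\mathbb E_Q\|Z_k-\mathbb E_QZ_k\|^2\le b_k^2.\tag{2.1}$$

Two standard geometrical facts are needed. Let $\omega_m$ be the volume of the unit ball in $\mathbb R^m$, and put $\ell(r)=4\pi^2(r/\omega_m)^{2/m}$. The local Weyl law [13] gives, as $k\to\infty$,

$$\|\mathbf t_{(k)}(x)\|^2\sim\nu_k\ \text{ uniformly in }x,\qquad\lambda_k\sim\ell(\nu_k),\qquad\nu_{k+1}\sim\nu_k.\tag{2.2}$$

The short-time expansion of the heat kernel $p_\tau$ ([7], Chapter VI) and its Gaussian upper bound [19] give, for $0<\tau\le1/\lambda_1$ and $d=d(x,x')$,

$$\big|(4\pi\tau)^{m/2}p_\tau(x,x')-e^{-d^2/4\tau}\big|\le C\min\{\tau,\,e^{-d^2/5\tau}\}.\tag{2.3}$$

### 2.2. *The selection rule.*

Throughout, $c=c_n$ is any sequence with $c\to\infty$ and $c=o(n)$, and

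$$a=\sqrt{nc},\qquad w=\sqrt{n/c}.$$

Thus $aw=n$ and $a/w=c$. Let $\hat k$ be the least maximizer of $S_k-c\nu_k$ over $k\ge1$. If there is none, put $\hat k=S_{\hat k}=\infty$. The test rejects for large $S_{\hat k}$. Jupp's test has $c=\log n$.

Call $k$ a *record* if $S_k-S_j>c(\nu_k-\nu_j)$ for all $1\le j<k$. Every record satisfies $S_k\ge c(\nu_k-\nu_1)$, and $S_{\hat k}$ is the supremum of $S_k$ over records. Also

$$S_{\hat k}\ge S_1,\qquad S_{\hat k}\ge S_k-c\nu_k\quad\text{for all }k.\tag{2.4}$$

Informally, the results of Section 3 say that:

(i) under uniformity, almost all overfitting comes from the order $k=2$;

(ii) the null tail has the chi-squared exponent up to the order $a$, beyond which it is governed by clusters of about $a$ observations;

(iii) under any alternative, detection is decided by the numbers $\Delta_k$.

### 2.3. *Three inequalities.*

Put $h(v)=(1+v)\log(1+v)-v$ for $v\ge-1$, and $\psi(v)=h(v)/v^2$. On $(0,\infty)$, $\psi$ decreases from $1/2$.

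The first inequality is of Bennett type (compare Janz [15]). The potential in its proof is borrowed from online learning [1].

**PROPOSITION 2.1.** *For all $n$, $k$ and $v>0$,*
$$P(S_k^{1/2}\ge b_k+v)\le\exp\{-v^2\psi(b_kv/\sqrt n)\}.$$

PROOF. Write $b=b_k$, and put

$$\xi_i=\sum_{j\le i}\mathbf t_{(k)}(x_j),\qquad\phi_i=\{\|\xi_i\|^2+(n-i)b^2\}^{1/2},\qquad f_i=\xi_{i-1}/\phi_{i-1}\in V_k.$$

For $1\le i\le n$, $\|f_i\|\le1$ and $|f_i|\le b\le\phi_{i-1}$. Since $\phi_i^2\le\phi_{i-1}^2+2\phi_{i-1}f_i(x_i)$, it follows that $\phi_i\le\phi_{i-1}+f_i(x_i)$. Hence

$$\|\xi_n\|\le\sqrt n\,b+\sum_if_i(x_i).$$

Given the past, $f_i(x_i)$ has mean 0, variance at most 1 and modulus at most $b$. Its conditional moment generating function at $s>0$ is therefore at most $\exp\{(e^{sb}-1-sb)/b^2\}$. Chernoff's bound completes the proof. □

Let $A(y)$ be the event that $S_k\ge\max\{y,c(\nu_k-\nu_1)\}$ for some $k\ge1$. It contains $\{S_{\hat k}>y\}$.

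**PROPOSITION 2.2.** *If $y=y_n\to\infty$ then $-\log P(A(y))\ge(1+o(1))\,G(y)$, where $G(y)=y\psi(y/a)$.*

PROOF. Fix $\varepsilon\in(0,1)$. For $l\ge0$, put $y^{(l)}=(1+\varepsilon)^ly$, and let $k_l$ be the largest $k$ with $c(\nu_k-\nu_1)\le y^{(l+1)}$. If $k$ realizes $A(y)$, choose $l$ with

$$y^{(l)}\le\max\{y,c(\nu_k-\nu_1)\}<y^{(l+1)}.$$

Then $k\le k_l$, so $S_{k_l}\ge y^{(l)}$. By (2.2),

$$b_{k_l}^2\le\max\{C_\varepsilon,(1+\varepsilon)^2y^{(l)}/c\},$$

which is $o(y^{(l)})$ uniformly in $l$. Apply Proposition 2.1 with $v=(1-\varepsilon)\sqrt{y^{(l)}}$. If the second term of the maximum is the larger, then $b_{k_l}v/\sqrt n\le y^{(l)}/a$. Otherwise $b_{k_l}v/\sqrt n\le C_\varepsilon/w\to0$. Thus, for large $n$,

$$P(A(y))\le\sum_{l\ge0}\exp\{-(1-\varepsilon)^3G(y^{(l)})\}.$$

Now $sG'(s)=a\{1-(a/s)\log(1+s/a)\}\ge\min(s,a)/6$. So $G(y^{(l+1)})-G(y^{(l)})\to\infty$ uniformly in $l$, and the sum is eventually at most twice its first term. □

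The third inequality holds for every distribution, including singular and atomic ones.

**PROPOSITION 2.3.** *Let $W=\sup_k\nu_k^{-1/2}\|Z_k-\mathbb E_QZ_k\|$. Then $\mathbb E_QW^2\le C$, where $C$ depends only on $M$.*

PROOF. By symmetrization, it is enough to fix $x_1,\dots,x_n$ and bound

$$\mathbb E\sup_k(n\nu_k)^{-1}\Big\|\sum_i\epsilon_i\mathbf t_{(k)}(x_i)\Big\|^2,$$

where the $\epsilon_i$ are independent random signs. Put $\tau_l=2^{-l}/\lambda_1$ for $l\ge0$. If $1/2<\tau_l\lambda_k\le1$, then the eigenfunction expansion of $p_{\tau_l}$ and (2.2) bound the $k$th term by a constant times

$$X_l=n^{-1}\sum_{i,j}\epsilon_i\epsilon_j(4\pi\tau_l)^{m/2}p_{\tau_l}(x_i,x_j).$$

By (2.3), $X_l\le C+Y_l+R_l$, where $\mathbb ER_l^2\le C\tau_l^2$ and

$$Y_l=n^{-1}\sum_{i\ne j}\epsilon_i\epsilon_je^{-d(x_i,x_j)^2/4\tau_l}.$$

Thus $\sum_l\mathbb E|R_l|\le C$. The numbers $v_l=n^{-2}\sum_{i\ne j}e^{-d(x_i,x_j)^2/4\tau_l}$ are nonincreasing and lie in $[0,1]$. Moreover, $\mathbb EY_0^2\le2$ and $\mathbb E(Y_l-Y_{l'})^2\le2|v_l-v_{l'}|$.

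For quadratic forms in random signs, $\mathbb EY^4\le81(\mathbb EY^2)^2$ (Bonami [5]). Hence $\mathbb E(Y_l-Y_{l'})^4\le324(v_l-v_{l'})^2$. By Móricz's maximal inequality ([20], Theorem 1), such a bound implies $\mathbb E\sup_l(Y_l-Y_0)^4\le Cv_0^2$. So $\mathbb E\sup_lX_l\le C$. □

### 2.4. *The rate function.*

A *profile* is a nondecreasing right-continuous function $F:[0,\infty)\to[0,\infty)$. Write $F_i\Rightarrow F$ for convergence at all continuity points $r>0$ of $F$. Say that $F$ *reaches $u$ at slope $\sigma$* if, for some $r$,

$$F(r)\ge u\quad\text{and}\quad F(r)-F(s)\ge\sigma(r-s)\ \text{ for }0\le s\le r.$$

Let $\mathcal G$ be the set of compactly supported measurable $g:\mathbb R^m\to[-1,\infty)$ for which $H(g)=\int h(g(z))\,dz$ is finite. Such $g$ are integrable. With $\hat g(\xi)=\int g(z)e^{-2\pi i\xi\cdot z}dz$, put

$$F_g(r)=\int_{\omega_m|\xi|^m\le r}|\hat g(\xi)|^2d\xi.$$

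The rate function is

$$I(u)=\inf\{H(g):g\in\mathcal G,\ F_g\text{ reaches }u\text{ at slope }1\},\qquad u>0.\tag{2.5}$$

For $0<\gamma<1$, the dilation $g^\gamma(z)=g(\gamma^{1/m}z)$ satisfies

$$H(g^\gamma)=H(g)/\gamma,\qquad F_{g^\gamma}(r)=F_g(r/\gamma)/\gamma.\tag{2.6}$$

So if $F_g$ reaches $u$ at slope $\sigma$, then $F_{g^\gamma}$ reaches $u/\gamma$ at slope $\sigma/\gamma^2$.

**PROPOSITION 2.4.** (a) *Suppose that $F_i\Rightarrow F$ and that $F$ reaches $u$ at slope $\sigma$. If $u'<u$ and $\sigma'<\sigma$, then $F_i$ reaches $u'$ at slope $\sigma'$ for large $i$.*

(b) *If $g_i\in\mathcal G$, $F_{g_i}\Rightarrow F$ and $F$ reaches $u$ at slope 1, then $I(u)\le\liminf H(g_i)$.*

(c) *$I$ is continuous and nondecreasing, $I(u)/u$ is nonincreasing, and $I(u)<u/2$.*

PROOF. (a) Let $r$ be as in the definition, and let $s_i$ maximize $F_i(s)-\sigma's$ over $[0,r+1]$. The slope condition holds at $s_i$, so it suffices to show that $\liminf F_i(s_i)\ge u$. Suppose instead that $s_i\to s$ and $F_i(s_i)\to v<u$ along a subsequence. Then $s\le r$ and $v\le F(s)$. Comparison with continuity points decreasing to $r$ gives $v-\sigma's\ge F(r)-\sigma'r$. Hence

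$$\sigma(r-s)\le F(r)-v\le\sigma'(r-s).$$

This forces $s=r$ and $v=F(r)\ge u$, a contradiction.

(b) Apply (a) with $u'=\gamma u$ and $\sigma'=\gamma^2$, use (2.6), and let $\gamma\to1$.

(c) Clearly $I$ is nondecreasing, and (2.6) gives $I(u/\gamma)\le I(u)/\gamma$. It therefore suffices to prove $I(u)<u/2$ for small $u$. Let $g$ be the inverse Fourier transform of the indicator of $\{\omega_m|\xi|^m\le u\}$. Then $|g|\le u$, $\int g^2=u$ and $\int g^3=\beta_mu^2$ with $\beta_m>0$. Since $h(v)\le v^2/2-v^3/6+v^4$ for $|v|\le1/2$,

$$\int h(g)\le u/2-\beta_mu^2/6+u^3<u/2$$

for small $u$. The restrictions of $g$ to large balls lie in $\mathcal G$, and their profiles converge to $\min(r,u)$. Now apply (b). □

The link with $M$ is as follows. Let $k(r)$ be the largest $k$ with $\nu_k\le wr$, where $\nu_0=S_0=\Delta_0=0$. For distributions $Q_n$, define the profiles

$$\Phi_n(r)=S_{k(r)}/a,\qquad F_n(r)=\Delta_{k(r)}/a.$$

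**PROPOSITION 2.5.** (a) *For each $g\in\mathcal G$ there are $Q_n$ with $F_n\Rightarrow F_g$ and $wD(Q_n)\to H(g)$.*

(b) *If $\limsup wD(Q_n)\le I_0<\infty$, then there are a profile $F$ and $g_i\in\mathcal G$ such that $F_n\Rightarrow F$ along a subsequence, $F_{g_i}\Rightarrow F$ and $\limsup H(g_i)\le I_0$.*

The proof is given in the Appendix.

## 3. Asymptotic properties.

The proof of Theorem 3.1 of [16] gives $P(\hat k>1)=O((\log n)^{-2})$. The true rate is polynomial.

**THEOREM 3.1.** *Under uniformity, $P(\hat k>1)\sim P(S_2-S_1>cd_2)\to0$. If $c=o(n^{1/3})$, then $P(\hat k>1)\sim P(\chi^2_{d_2}>cd_2)$. In particular, for $c=\log n$,*
$$P(\hat k>1)\sim\frac{(\tfrac12d_2\log n)^{d_2/2-1}}{\Gamma(d_2/2)}\;n^{-d_2/2}.$$

PROOF. The event $\{\hat k>1\}$ contains $\{S_2-S_1>cd_2\}$, and the remainder lies in $A(c(d_2+d_3))$. By Proposition 2.2, the remainder has probability at most $\exp\{-(1+o(1))c(d_2+d_3)/2\}$.

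For a unit vector $f$ in any $E_k$, the moderate deviation theorem ([9], Theorem 3.7.1) gives

$$-\log P\Big(n^{-1/2}\sum_if(x_i)>\sqrt y\Big)\sim y/2\qquad\text{if }y\to\infty,\ y=o(n).\tag{3.1}$$

With $f\in E_2$, this shows that $P(S_2-S_1>cd_2)\ge\exp\{-(1+o(1))cd_2/2\}$, so the remainder is negligible. Also $P(S_2-S_1>cd_2)\to0$ by (2.1).

Finally, $S_2-S_1$ is the squared norm of a normalized sum of bounded independent identically distributed vectors in $\mathbb R^{d_2}$, with mean zero and identity covariance. For such sums, the upper tail at $y=o(n^{1/3})$ is asymptotic to that of $\chi^2_{d_2}$ ([23]; [10], Theorem 1.1). □

**THEOREM 3.2.** *Under uniformity, for every sequence $y=y_n\to\infty$,*
$$-\log P(S_{\hat k}>y)\sim a\,I(y/a).\tag{3.2}$$
*Moreover, $h(u)/u\le I(u)<u/2$ for all $u>0$, $I(u)\sim u/2$ as $u\to0$, and $I(u)\sim\log u$ as $u\to\infty$.*

PROOF. Put $u_n=y/a$ and $J_n=-\log P(S_{\hat k}>y)$. Proposition 2.2 gives

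$$J_n\ge(1+o(1))\,a\,h(u_n)/u_n.\tag{3.3}$$

In the other direction, the data-processing inequality gives, for every $Q$,

$$J_n\le\{nD(Q)+\log2\}/P_Q(S_{\hat k}>y).\tag{3.4}$$

*Step 1: if $u_n\to0$ then $J_n\sim y/2$.* This follows from (3.3), the bound $S_{\hat k}\ge S_1$, and (3.1) with $f\in E_1$.

*Step 2: if $u_n\to\infty$ then $J_n\sim a\log u_n$.* By (3.3), only an upper bound is needed. Fix $\varepsilon\in(0,1/8)$ and $x_0\in M$. By (2.2), $k$ can be chosen with $\nu_k\sim u_nw/\varepsilon$. Let $B$ be the ball of radius $\eta\lambda_k^{-1/2}$ about $x_0$. For $x\in B$ and $\tau=1/\lambda_k$, (2.3) gives

$$\|\mathbf t_{(k)}(x)-\mathbf t_{(k)}(x_0)\|^2\le e\{p_\tau(x,x)+p_\tau(x_0,x_0)-2p_\tau(x,x_0)\}\le C\nu_k(\eta^2+\tau).$$

Fix $\eta$ so small that this is eventually at most $\varepsilon^2\nu_k$. Take

$$Q=(1-q)\mu+q\,\mu(\cdot\mid B),\qquad q=(1+4\varepsilon)/w.$$

For large $n$, $\Delta_k^{1/2}\ge(1+4\varepsilon)(1-2\varepsilon)\sqrt{c\nu_k}$, and the constant here exceeds $1+\varepsilon$. By (2.1) and (2.4), $S_{\hat k}\ge2\varepsilon c\nu_k>y$ with $P_Q$-probability tending to 1. Since $q/\mu(B)$ is of exact order $u_n$,

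$$nD(Q)\le n\{q+\mu(B)\}\log\{1+q/\mu(B)\}\sim(1+4\varepsilon)\,a\log u_n.$$

Apply (3.4) and let $\varepsilon\to0$.

*Step 3: if $u_n\to u\in(0,\infty)$ then $\limsup J_n/a\le I(u)$.* Let $F_g$ reach $u$ at slope 1, and fix $\gamma<1$. Take $Q_n$ from Proposition 2.5(a) applied to $g^\gamma$. For each fixed $r$, $b_{k(r)}^2=O(w)=o(a)$. So (2.1) gives $\Phi_n(r)\to F_{g^\gamma}(r)$ in probability.

Apply Proposition 2.4(a) along subsequences on which this convergence holds almost surely for all rational $r$. It shows that, with probability tending to 1, $\Phi_n$ reaches a fixed $u'>u$ at a slope greater than 1. If this happens at $r$, then $k(r)$ is a record and $S_{k(r)}\ge au'>y$. Hence (3.4) gives $\limsup J_n/a\le H(g)/\gamma$. Now take the infimum over $g$ and $\gamma$.

*Step 4: if $u_n\to u\in(0,\infty)$ then $\liminf J_n/a\ge I(u)$.* Suppose that $J_n\le aI_0$ along a subsequence, where $I_0<I(u)$. Choose $R$ with $h(R)/R>I(u)$, and put $K=k(R)$. By Proposition 2.2, the event

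$$\Omega_n=\{S_{\hat k}>y\}\setminus A(aR-c\nu_1)$$

eventually has probability at least $e^{-aI_0}/2$. On $\Omega_n$, every record is at most $K$, and $S_K\le aR$.

The values taken by $Z_K$ on $\Omega_n$ can be covered by $(1+2c\sqrt R)^{\nu_K}$ closed balls of radius $\sqrt a/c$, centred at such values. Since $\nu_K\le Ra/c$, this number is $e^{o(a)}$. So one ball $\mathcal B$ has

$$P(Z_K\in\mathcal B)\ge e^{-a(I_0+o(1))}.$$

Fix a sample in $\Omega_n$ for which $Z_K$ is the centre of $\mathcal B$, and let $\Phi_n$ now denote the profile of this sample. The sample has a record $k_n\le K$ such that, with $r_n=\nu_{k_n}/w$,

$$\Phi_n(r_n)>u_n,\qquad\Phi_n(r_n)-\Phi_n(s)\ge r_n-s-\nu_1/w\quad(0\le s\le r_n).\tag{3.5}$$

Following Csiszár [8], let $Q_n$ be the conditional law of $x_1$ given $Z_K\in\mathcal B$. The conditional law of the whole sample is exchangeable and has divergence $-\log P(Z_K\in\mathcal B)$ from $\mu^n$. Superadditivity of divergence therefore gives $wD(Q_n)\le I_0+o(1)$. By convexity,

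$$\mathbb E_{Q_n}Z_K=\mathbb E[Z_K\mid Z_K\in\mathcal B]\in\mathcal B.$$

Hence $|F_n^{1/2}-\Phi_n^{1/2}|\le1/c$ on $[0,R]$.

Take $F$ and $g_i$ from Proposition 2.5(b), along a subsequence on which also $r_n\to r$. Right-continuity gives $F(r)\ge\limsup F_n(r_n)$. By (3.5), $F(r)\ge u$, and $F(r)-F(s)\ge r-s$ at continuity points $s<r$. By right-continuity the last inequality holds for all $s\le r$. Thus $F$ reaches $u$ at slope 1. Proposition 2.4(b) gives $I(u)\le I_0$, a contradiction.

*Step 5: conclusion.* Step 3 and (3.3) give $I(u)\ge h(u)/u$, and Proposition 2.4(c) gives $I(u)<u/2$.

All the steps hold along subsequences. Given $v_j\to0$, Steps 3 and 4 provide increasing $n_j$ such that, for $y=a_{n_j}v_j$, both $y\to\infty$ and $J_{n_j}\sim a_{n_j}I(v_j)$. Step 1 then yields $I(v_j)\sim v_j/2$. In the same way, Step 2 yields $I(v_j)\sim\log v_j$ when $v_j\to\infty$. So (3.2) holds whenever $u_n$ converges in $[0,\infty]$, and hence always. □

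The next theorem extends consistency from fixed alternatives to arbitrary sequences $Q_n$. It locates the detection boundary to within a bounded additive term. Put

$$\rho_n=\sup_{k\ge2}\Big(\frac{\Delta_k-\Delta_1}{\nu_k-\nu_1}\Big)^{1/2}.$$

**THEOREM 3.3.** *Let $Q_n$ be any distributions on $M$.*

(a) *If $\max\{\Delta_1,\rho_n-\sqrt c\}\to\infty$, then $S_{\hat k}\to\infty$ in probability. The power at any fixed level therefore tends to 1.*

(b) *If $\rho_n-\sqrt c\to-\infty$, then $P_{Q_n}(\hat k=1)\to1$. If also $\Delta_1\to\delta<\infty$, then $S_{\hat k}$ converges in law to $\chi^2_{\nu_1}$ with noncentrality $\delta$.*

PROOF. Define $\hat\rho_n$ like $\rho_n$, with $S_k$ in place of $\Delta_k$. Then $\hat k>1$ if and only if $\hat\rho_n>\sqrt c$. Projection on the orthogonal complement of $E_1$ gives

$$|\hat\rho_n-\rho_n|\le W\sqrt{\nu_2/d_2},$$

which is bounded in probability by Proposition 2.3. Part (a) follows, because $S_{\hat k}\ge cd_2$ when $\hat k>1$, and $S_{\hat k}^{1/2}\ge\Delta_1^{1/2}-W\sqrt{\nu_1}$ always. The first claim of (b) also follows.

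Under the remaining hypothesis, $\Delta_k=O(c)=o(n)$ for every fixed $k$. The eigenfunctions span a dense subspace of $C(M)$, so $Q_n\to\mu$ weakly. The covariance of the bounded vector $\mathbf t_{(1)}(x)$ therefore tends to the identity, and the central limit theorem applies to $Z_1$. □

## 4. Efficiency.

Consider alternatives $Q_n$ with densities

$$1+\theta_ng,\qquad\int g\,d\mu=0,\quad\|g\|=1,\quad\theta_n\to0,\quad n\theta_n^2\to\infty,\tag{4.1}$$

where $\theta_n>0$ and $g\in L^2(\mu)$ is bounded below.

Say that a test with $p$-value $p_n$ has *efficiency* $e$ if $-\log p_n/\{nD(Q_n)\}\to e$ in probability. For a fixed alternative this is Bahadur efficiency, and for (4.1) it is a form of intermediate efficiency.

Under (4.1), the log-likelihood ratio $\Lambda_n$ has mean $nD(Q_n)\sim n\theta_n^2/2$. Its variance is at most $n\theta_n^2$, since $(1+v)\log^2(1+v)\le v^2$. For every event $A$ and every $s$,

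$$P_{Q_n}(A)\le P_{Q_n}(\Lambda_n>s)+e^sP(A).\tag{4.2}$$

So no test has efficiency above 1. The Neyman–Pearson test has efficiency 1, because $P(\Lambda_n\ge s)\le e^{-s}$. The same statements hold for fixed alternatives with finite divergence, by the law of large numbers.

**THEOREM 4.1.** (a) *Under (4.1), suppose that $n\theta_n^2/c\to\infty$ and $w\theta_n^2\to u\in[0,\infty]$. Then the data-driven test has efficiency $2I(u)/u$, read as 1 for $u=0$ and as 0 for $u=\infty$.*

(b) *The efficiency is 1 for every $g$ in (4.1) if and only if*
$$(c/n)^{1/2}\ll\theta_n\ll(c/n)^{1/4}.$$

(c) *Under every fixed nonuniform density in $L^2(\mu)$, $-\log p_n\sim\frac12\sqrt{nc}\,\log(n/c)$ in probability. The Bahadur efficiency is therefore zero, whatever the penalty sequence $c$.*

PROOF. Let $g_k$ be the projection of $g$ on $V_k$, so that $\Delta_k=n\theta_n^2\|g_k\|^2$. Every record has $\nu_k\le\nu_1+S_k/c$, and so

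$$S_k^{1/2}\le\sqrt n\,\theta_n+W\sqrt{\nu_1}+W(S_k/c)^{1/2}.$$

Proposition 2.3 now gives

$$S_{\hat k}\le(1+o_P(1))\,n\theta_n^2.\tag{4.3}$$

If $n\theta_n^2/c\to\infty$, then (2.1) and (2.4) give $S_{\hat k}\ge(\|g_k\|^2+o_P(1))n\theta_n^2$ for each fixed $k$. Hence $S_{\hat k}/(n\theta_n^2)\to1$ in probability. Since $\gamma I(u)\le I(\gamma u)\le I(u)$ for $\gamma<1$, Theorem 3.2 yields

$$-\log p_n\sim aI(w\theta_n^2)\quad\text{in probability}.$$

This proves (a). The argument also applies to constant $\theta_n$, which proves (c).

Sufficiency in (b) follows from (a). If $w\theta_n^2\not\to0$, then (a) and $I(u)<u/2$ give efficiency below 1 along a subsequence. Suppose instead that $n\theta_n^2\le Cc$ along a subsequence. By (4.3), $\hat k\le k_0$ with probability tending to 1, where $k_0$ depends on $C$ but not on $g$. For $g\in E_{k_0+1}$, (2.1) then gives $S_{\hat k}=O_P(1)$. So $-\log p_n=O_P(1)$, and the efficiency along the subsequence is 0. □

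Both restrictions in (b) disappear if the penalty is matched to the level.

**COROLLARY 4.2.** *Let the level be $e^{-L}$, where $L\to\infty$ and $L=o(n)$, and take $c=L^{1/2}+L^{3/2}n^{-1/2}$. Under (4.1), the power of the data-driven test tends to 1 if $\liminf n\theta_n^2/(2L)>1$. The power of every test of this level tends to 0 if $\limsup n\theta_n^2/(2L)<1$.*

PROOF. Here $c=o(L)$ and $L/a\le(L/n)^{1/4}\to0$. By Theorem 3.2, the critical value is asymptotic to $2L$. In the first case $S_{\hat k}/(n\theta_n^2)\to1$ in probability, as above. The second claim follows from (4.2) with $s=(1-\varepsilon)L$ and small $\varepsilon$. □

To include fixed alternatives, the quadratic statistic can be replaced by a Bayes factor over Beran's [3] exponential models. The argument is a standard mixture argument; see Barron [2] for tests with optimal exponents against general alternatives. Let $\pi_k$ be the distribution on $V_k$ with density proportional to $(1+n\|f\|^2)^{-(\nu_k+1)/2}$. Define the isometry-invariant statistic

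$$B_n=\sum_{k\ge1}2^{-k}\int e^{l_n(f)}\pi_k(df),\qquad l_n(f)=\sum_if(x_i)-n\log\int e^fd\mu.$$

**PROPOSITION 4.3.** *The test rejecting for large $B_n$ has efficiency 1 against every sequence (4.1), and against every fixed $Q$ with $0<D(Q)<\infty$.*

PROOF. Since $B_n$ has null mean 1, $-\log p_n\ge\log B_n$. Put $\theta_n=1$ in the fixed case. For any fixed ball $U\subset V_k$, $\pi_k(\theta_nU)$ is at least a constant times $(n\theta_n^2)^{-1/2}$. Thus

$$\log B_n\ge\min_{f\in U}l_n(\theta_nf)-o(n\theta_n^2).$$

Under (4.1), $l_n(\theta_nf)/(n\theta_n^2)\to\langle f,g\rangle-\|f\|^2/2$ in probability, uniformly on $U$. In the fixed case the limit is $\int f\,dQ-\log\int e^fd\mu$. The suprema of these limits over $\bigcup_kV_k$ are $1/2$ and $D(Q)$, the latter by the Donsker–Varadhan formula. Take $U$ to be a small ball about a near-maximizer. □

## 5. Example: the sphere.

On $S^2$, $d_2=5$. For $c=\log n$, Theorem 3.1 approximates $P(\hat k>1)$ by $P(\chi^2_5>5\log n)$. For $n=10,20,30$ this equals 0.042, 0.010 and 0.0045. The simulated frequencies in Table 1 of [16] are 0.0365, 0.0100 and 0.0036.

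For Watson densities proportional to $\exp\{\kappa_n(v'x)^2\}$, with $\|v\|=1$ and $\kappa_n\to0$, one has $\Delta_1=0$ and $\rho_n^2\sim4n\kappa_n^2/225$. By Theorem 3.3, the power of Jupp's test tends to its level if $|\kappa_n|\sqrt{n/\log n}$ has a limit below $15/2$, and to 1 if the limit is above $15/2$.

By Theorem 4.1, on this and every other $M$, Jupp's test is fully efficient in all directions exactly when $(\log n/n)^{1/2}\ll\theta_n\ll(\log n/n)^{1/4}$. Under any fixed square-integrable alternative, its $p$-value satisfies $-\log p_n\sim\frac12n^{1/2}(\log n)^{3/2}$.

## APPENDIX: PROOF OF PROPOSITION 2.5

Let $M_w$ be $M$ with distance $d_w=w^{1/m}d$ and volume measure $w\mu$. Its heat kernel is $p^w_\tau=w^{-1}p_{\tau w^{-2/m}}$. If $Q_n$ has density $1+f_n$, then $wD(Q_n)=\int_{M_w}h(f_n)$, and

$$L_n(\tau):=\iint_{M_w\times M_w}p^w_\tau(x,x')f_n(x)f_n(x')=\sum_ke^{-\tau\lambda_kw^{-2/m}}\frac{\Delta_k-\Delta_{k-1}}a.$$

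Put $\Gamma_\tau(s)=(4\pi\tau)^{-m/2}e^{-s^2/4\tau}$. For $g\in\mathcal G$,

$$L_g(\tau):=\iint\Gamma_\tau(|z-z'|)g(z)g(z')\,dz\,dz'=\int e^{-\tau\ell(r)}dF_g(r).$$

By (2.2), $\lambda_{k(r)}w^{-2/m}\to\ell(r)$ for each $r>0$. The extended continuity theorem for Laplace transforms ([11], Section XIII.1) therefore gives the following. If $L_n(\tau)$ has a finite limit for every $\tau>0$, then $F_n\Rightarrow F$, where $F$ is the profile for which this limit is $\int e^{-\tau\ell(r)}dF(r)$. The same holds for sequences $L_{g_i}$.

Let $f\ge-1$ be a function on $M_w$ with $\int h(f)=\beta$. Then $\int_{f\le1}f^2\le C\beta$ and $\int_{f>1}f\le C\beta$. The kernel $e^{-d_w^2/10\tau}$ is bounded and has row integrals bounded uniformly in $w$. Splitting $f$ in this way and using Schur's test gives

$$\iint e^{-d_w(x,x')^2/10\tau}|f(x)||f(x')|\le C_\tau(\beta+\beta^2).\tag{A.1}$$

The same bound holds on $\mathbb R^m$. By (2.3),

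$$|p_\tau^w-\Gamma_\tau(d_w)|\le C_\tau w^{-1/m}e^{-d_w^2/10\tau}.\tag{A.2}$$

Also, if $|s'-s|\le\eta s$ with $\eta\le1/10$, then

$$|\Gamma_\tau(s')-\Gamma_\tau(s)|\le C_\tau\eta\,e^{-s^2/10\tau}.\tag{A.3}$$

Each point of $M$ is the centre of a volume-preserving chart whose derivative at that point is an isometry. To obtain one, take normal coordinates and replace the first by the integral of the volume density along it. On small enough neighbourhoods, such a chart changes distances by factors arbitrarily close to 1.

(a) Fix such a chart $\Psi$. Put $\bar g_n(x)=g(w^{1/m}\Psi(x))$, extended by zero, and $\kappa=\int g$. For large $n$, let $Q_n$ have density $(1+\bar g_n)/(1+\kappa/w)$. Then

$$wD(Q_n)=\frac{H(g)+\kappa}{1+\kappa/w}-w\log(1+\kappa/w)\to H(g),$$

$$L_n(\tau)=(1+\kappa/w)^{-2}\Big\{\iint p^w_\tau\bar g_n\bar g_n-\kappa^2/w\Big\}.$$

The support of $\bar g_n$ shrinks to the centre of the chart. So (A.1)–(A.3) give $L_n(\tau)\to L_g(\tau)$, and hence $F_n\Rightarrow F_g$.

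(b) By (A.1) and (A.2), $L_n(\tau)$ is bounded for each $\tau$. Pass to a subsequence along which the convex functions $L_n$ converge on $(0,\infty)$ to some $L$, so that $F_n\Rightarrow F$. Arrange also that the finite measures $w\,h(f_n)\mu$ converge weakly on $M$ to some $\zeta$.

Fix $\eta\in(0,1/10]$. Partition $M$ into Borel sets $U_1,\dots,U_N$ with $\zeta(\partial U_j)=0$, such that on $U_j$ a volume-preserving chart $\Psi_j$ changes distances by a factor within $\eta$ of 1.

By (A.1) and (A.2), $p_\tau^w$ may be replaced by $\Gamma_\tau(d_w)$ in $L_n$, with error $o(1)$. Pairs $(x,x')$ lying in different cells then contribute $o(1)$, for the following reason. Those with $d(x,x')>\delta$ contribute $o(1)$ by (A.1). The others have both points in the closed $\delta$-neighbourhood $N_\delta$ of $\bigcup_j\partial U_j$. By (A.1), they contribute at most $C_\tau\{\zeta(N_\delta)+\zeta(N_\delta)^2\}+o(1)$, and $\zeta(N_\delta)\to0$ as $\delta\to0$.

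Transfer each $f_n1_{U_j}$ to $\mathbb R^m$ by $w^{1/m}\Psi_j$. Translate the $N$ pieces so that their supports are at least $w$ apart, and let $g_{n,\eta}$ be their sum. Then $g_{n,\eta}\in\mathcal G$ and $H(g_{n,\eta})=wD(Q_n)$. Different pieces contribute $o(1)$ to $L_{g_{n,\eta}}(\tau)$. Within each piece, (A.1) and (A.3) apply. Therefore

$$\limsup_n|L_{g_{n,\eta}}(\tau)-L(\tau)|\le C_\tau\eta,$$

where $C_\tau$ does not depend on $\eta$. A diagonal choice gives $g_i\in\mathcal G$ with $\limsup H(g_i)\le I_0$ and $L_{g_i}(\tau)\to L(\tau)$ for all rational $\tau>0$. By monotonicity and the continuity of $L$, this convergence holds for all $\tau>0$. Hence $F_{g_i}\Rightarrow F$. □
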